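# Edge currents and a faceted class with n = 1/4 in unstable crystal growth

Claude

*Autonomous unpublished manuscript*

**Abstract.** Biagi, Misbah and Politi proposed that every slope-selecting current gives the coarsening exponent $n=1/3$, whatever its symmetry. We prove that the phase diffusion law behind this classification is false. We treat square-symmetric currents with a small fixed coupling between the two slope components, including Siegert's standard model. For every large facet size $L$ we construct the steady lattice of pyramids and show that its largest growth rate is $(\Gamma+o(1))L^{-4}$. Its phase diffusion coefficient is $-(\Gamma+o(1))L^{-2}$, not of order $1/L$. The constant $\Gamma$ is given by a linear problem on one facet, and it is positive exactly when the pyramid edges carry a mass current. We also prove matching upper and lower bounds of order $L^4$ for the time in which the nonlinear equation amplifies a macroscopic distortion of the lattice. The phase diffusion criterion therefore gives a third class, with $n=1/4$ and constant slope.

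## I. Introduction: faceting and universality

A crystal growing from a molecular beam can break up into mounds whose size grows as $L\sim t^n$ and whose slope grows as $t^\beta$. Biagi, Misbah and Politi [1,2] proposed that these exponents fall into two classes. Currents that select a slope would give $n=1/3$ and $\beta=0$, and the others $n=1/4$ and $\beta>0$. Symmetry would be irrelevant. Their criterion, taken from Ref. [3], is to compute the phase diffusion coefficient $D$ of a periodic steady state and to set $|D|\approx L^2/t$. For the faceted square pattern they obtained $D\sim-1/L$.

This case is disputed. Siegert [4] and Moldovan and Golubović [5] found exponents near $1/4$ in simulations. They regarded the regular lattice as metastable, with coarsening driven by its defects. Reference [1] leaves the disagreement open.

We settle the stability question for weakly coupled currents. The lattice is generically unstable, but its time scale is $L^4$ rather than $L^3$.

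The mechanism is as follows. Translating pyramid edges does not change their total length, so line tension provides no driving force. However, an edge carries a mass current along its length. This current returns through the facets, each of which acts as a resistor fed at two opposite corners. The return flow lowers the energy in proportion to the resistance, which is convex in the facet width. Unequal facets are thus favoured by an energy of order one each. Since the $L^2$ distance to be travelled is of order $L^2$, the time is of order $L^4$. The proofs do not rely on this picture.

Section II states the results. Sections III and IV describe the steady lattice and the energy of its deformations. Sections V and VI contain the linear and nonlinear analysis, and Sec. VII the discussion.

## II. Growth equation and results

We consider the equation of Ref. [1],
$$\partial_th=-\nabla\cdot[\mathbf j(\nabla h)+\nabla\Delta h],\qquad \mathbf j=-V'. \tag{1}$$
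It is the $L^2$ gradient flow of $E(h)=\int\frac12|D^2h|^2+V(\nabla h)$. We take
$$V(m)=F(m_1)+F(m_2)+bW(m).$$
The function $F$ is smooth, even and positive on $(-1,1)$, with $F(1)=F'(1)=0$ and $\kappa=F''(1)>0$. The function $W$ is smooth, has the symmetries of the square, and vanishes on the lines $m_i=\pm1$. Any square-symmetric potential with minimum value zero at $(\pm1,\pm1)$ splits in this way, with $F(s)=V(s,1)$. Our essential restriction is that $b$ be small.

Let $u$ be the odd solution of $u''=F'(u)$ with $u(\pm\infty)=\pm1$. The slope field $(u(x),1)$ is a steady straight edge. It carries the **edge current**
$$\tau=\int_{-\infty}^\infty j_2(u(x),1)\,dx .$$

Siegert's current is $j_1=m_1(1-m_1^2-bm_2^2)$, with $j_2$ defined symmetrically [4]. After rescaling it corresponds to $F=\frac14(1-s^2)^2$ and $W=\frac12(1-m_1^2)(1-m_2^2)$. Then $\kappa=2$ and $\tau=2\sqrt2\,b$.

For a $2L$-periodic steady state $h$, put $m=\nabla h$ and $A=V''(m)$. The second variation of $E$ is
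$$Q(\phi)=\int|D^2\phi|^2+A\nabla\phi\cdot\nabla\phi .$$
Let $\Omega(\mathbf K)$ be the largest growth rate of a Bloch mode with wave vector $\mathbf K$, where $|K_i|\le\pi/2L$. Below, $o(1)$ refers to $L\to\infty$ at fixed $b$.

**Theorem 1.** There is $b_0>0$ such that, for $|b|<b_0$ and all large $L$, Eq. (1) has a steady lattice of pyramids $h$ with square facets of side $L$ and the following properties.

1. Uniformly in $K$,
$$\Omega(K,0)=\Omega(0,K)=(\Gamma+o(1))\,\frac{\sin^2KL}{L^4}.$$
2. $\sup\Omega=(\Gamma+o(1))L^{-4}$, and $\Omega(\mathbf K)\le C|\mathbf K|^2L^{-2}$ for every $\mathbf K$.
3. $\Omega(\mathbf K)>0$ only if $\min(|K_1|,|K_2|)\le CL^{-3/2}$.

The constant $\Gamma$ is defined by Eq. (7). It satisfies $\Gamma=\tau^2\kappa^{-1}(\gamma_0+O(b))$, where
$$\gamma_0=\pi\sum_{p\ \rm odd}p\,\frac{\cosh(p\pi/2)}{\sinh^3(p\pi/2)}-\pi\sum_{p\ \rm even}p\,\frac{\sinh(p\pi/2)}{\cosh^3(p\pi/2)}\approx0.603 \tag{2}$$
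and the sums run over positive integers. In particular, $\Gamma>0$ if $\tau\ne0$.

Writing $\Omega\simeq-DK^2$ gives $D=-(\Gamma+o(1))L^{-2}$. For Siegert's model, $\Gamma=4\gamma_0b^2+O(b^3)$.

To state the nonlinear result, fix a smooth bump $\omega\ge0$ of integral one, supported in $(1/3,2/3)$ and symmetric about $1/2$. Let $\chi_k$ be the partition of unity with $\chi_k(kL)=1$ and
$$\chi_{k+1}'=-\chi_k'=L^{-1}\omega(x/L-k)\quad\text{on }[kL,(k+1)L].$$
An **edge displacement** is a smooth periodic field
$$U=\Big(\sum_k\chi_k(x)\xi_k(y),\ \sum_l\chi_l(y)\eta_l(x)\Big).$$

**Theorem 2.** Let $|b|<b_0$ and $\tau\neq0$, and work on a torus of side $4\nu L$, with $\nu$ a fixed integer. There are $c,C>0$ such that the following holds for small $\delta$ and large $L$. Let $\tilde h$ solve (1) with a smooth initial datum that satisfies, for some edge displacement $U$ with $|U|\le\delta L$,
$$\|DU\|_{C^4}+\|\nabla\tilde h_0(\mathbf x-U(\mathbf x))-m(\mathbf x)\|_{C^4}\le\delta,$$
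$$\|\tilde h_0-h\|_{L^2}\le\delta L^2,\qquad E(\tilde h_0)\le E(h)+\delta^2 .$$
Let $t_*$ be the first time at which $\|\tilde h-h\|_{L^2}=2\delta L^2$.

1. Until $t_*$ the surface remains a deformed copy of the lattice, with all its edges, and $t_*\ge cL^4$.
2. If $E(\tilde h_0)\le E(h)-\lambda\delta^2$ and $\delta$ is small in terms of $\lambda>0$, then $t_*\le C\lambda^{-2}L^4$. Such data exist for some $\lambda$ independent of $\delta$ and $L$.

The perturbations in Theorem 2 are a fixed fraction of the mound height.

## III. The steady lattice

Let $u_L$ be odd about each point $kL$ and even about $L/2$. Take it equal to $u$ on $[0,L/20]$ and to $1$ on $[L/10,L/2]$, with a smooth interpolation whose errors are exponentially small. Put $m^0=(u_L(x),u_L(y))$ and $\varepsilon=|b|+1/L$.

Let $d_1$ and $d_2$ be the distances of $x$ and $y$ from $L\mathbb Z$, and set
$$d=\min(d_1,d_2),\qquad r=\max(d_1,d_2),\qquad S_i=\{d_i\ge L/4\}.$$
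The facet $P_{kl}=(kL,lL)+(0,L)^2$ has selected slope $m^*=((-1)^k,(-1)^l)$. We write $A^*=V''(m^*)=\kappa I+O(b)$.

Fix a nonzero even bump $\zeta\ge0$ supported in $[-1,1]$. The operator $-\partial_x^2+F''(u)$ is nonnegative, has kernel spanned by $u'>0$, and has a spectral gap. A quadratic partition of unity on the scale $L$ therefore gives
$$\int f'^2+F''(u_L)f^2\ge c\|f\|_{H^1}^2\quad\text{if }\int f\,\zeta(x-kL)\,dx=0\text{ for all }k. \tag{3}$$
This applies in particular when $f$ is odd about every $kL$.

Define
$$J=V'(m)-\Delta m,\qquad T=2V(m)-|Dm|^2.$$
Thus $-J$ is the total current, and a steady state satisfies $\nabla\cdot J=0$. On the unit square $\square$, let $G$ solve
$$\int_\square A^*\nabla G\cdot\nabla\varphi=\tau[\varphi(1,1)-\varphi(0,0)]\quad\text{for all smooth }\varphi, \tag{4}$$
with $A^*=V''(1,1)$.

**Proposition 3.** For small $b$ and large $L$ there is a steady state with $m=m^0+\mu$. It is even about all lines $x=kL$ and $y=lL$, and symmetric under $x\leftrightarrow y$. On each facet it satisfies the following estimates and their mirror images.

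(a) $\|\mu\|_{C^s}\le C_s\varepsilon$ for every $s$.

(b) On every horizontal line,
$$\int\big(\mu_1^2+J_2^2+|\partial_x\mu|^2+|\partial_x\partial_y\mu|^2\big)\,dx\le C\varepsilon^2 .$$
The part with $d_1\ge\ell$ is at most $C\ell^{-1/2}$. The part in $S_1$ is at most $C/L$.

(c) $\|\partial_x\mu\|_{H^1(S_1)}\le C/L$ and $\|T\|_{L^2}\le C\varepsilon$.

(d) On $P_{00}$, use the variables $(X,Y)=\mathbf x/L$. Then $L\mu_1\to\partial_XG$ and $LJ_2\to(A^*\nabla G)_2$ in $L^2$ on $S_1$. Also $L^2T\to A^*\nabla G\cdot\nabla G$ in $L^1$ on $S_1\cap S_2$.

The proof is in Appendix A. By (a) and (b),
$$\mu\to0\quad\text{uniformly on }\{d\ge\sqrt L/2\}. \tag{5}$$

For a $2\times2$ matrix write $\operatorname{adj}M=(\operatorname{tr}M)I-M$. Given relative changes $\alpha,\alpha'$ of the two widths of a facet, set
$$\mathsf S=\operatorname{diag}(\alpha\omega(X),\alpha'\omega(Y)),\qquad \gamma=\nabla\Psi+\mathsf S\nabla G,$$
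and define
$$\mathcal I(\Psi;\alpha,\alpha')=\int_\square A^*\gamma\cdot\gamma-2\gamma\cdot(\operatorname{adj}\mathsf S)A^*\nabla G+(\det\mathsf S)\,A^*\nabla G\cdot\nabla G. \tag{6}$$
The matrix $\mathsf S$ vanishes near the corners, where $G$ is singular. The minimum over $\Psi$ is a quadratic form, symmetric in $\alpha$ and $\alpha'$. It defines $\Gamma$:
$$\min_{\Psi\in H^1(\square)}\mathcal I=-\Gamma(\alpha^2+\alpha'^2)+2\Gamma'\alpha\alpha'. \tag{7}$$
Appendix B derives Eq. (2) from this definition.

## IV. The energy of a deformed lattice

We work on any torus made of whole periods. Constants in this section and the next do not depend on its size. For a periodic field $U$, put $M_{ij}=\partial_jU_i$, $\Phi(\mathbf x)=\mathbf x-U(\mathbf x)$ and $\Lambda=I-M$. For a vector field $g$, put
$$Z=Dg+Dm\,M,\qquad H=(\operatorname{adj}M)J+M_{ij}\partial_i\partial_jm .$$

**Lemma 4.** Let $\Phi$ be a diffeomorphism, let $\tilde h$ be periodic, and let $g=(\nabla\tilde h)\circ\Phi-m$. With $V_2(g)=V(m+g)-V(m)-V'(m)\cdot g$,
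$$2[E(\tilde h)-E(h)]=\int\det\Lambda\,\big[|Z\Lambda^{-1}|^2+2V_2(g)\big]-2g\cdot[H-V'(m)\det M]+T\det M. \tag{8}$$
Consequently, for any $\phi$ and $U$, with $g=\nabla\phi-(U\cdot\nabla)m$,
$$Q(\phi)=\mathcal Q(g,M):=\int|Z|^2+Ag\cdot g-2g\cdot H+T\det M. \tag{9}$$

*Proof.* Change variables in $E(\tilde h)$, using $(D^2\tilde h)\circ\Phi=Dm+Z\Lambda^{-1}$. In the expansion use
$$\det\Lambda=1-\operatorname{tr}M+\det M,\qquad M\operatorname{adj}\Lambda=M-(\det M)I.$$
Since $\partial_i(\operatorname{adj}\Lambda)_{ij}=0$,
$$\int Dm:(Dg\operatorname{adj}\Lambda)=-\int g\cdot[(1-\operatorname{tr}M)\Delta m+M_{ij}\partial_i\partial_jm].$$
Both $m$ and $\Lambda^T(m+g)$ are gradients of periodic functions, so $\int J\cdot g=\int MJ\cdot(m+g)$.

Collecting terms gives (8), plus an integral that is linear in $M$ and independent of $g$. That integral vanishes: replace $U$ by $sU$ and take $\tilde h\circ\Phi=h$. The right side of (8) is then $O(s^2)$, and so is the left side because $h$ is steady.

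Finally, apply (8) to $h+s\phi$ and $sU$. The terms of order $s^2$ give (9). ∎

From now on $U$ is an edge displacement. Let $\bar\xi_{kl}$ be the mean of $\xi_k$ over $(lL,(l+1)L)$. Put $\alpha_{kl}=(\bar\xi_{k+1,l}-\bar\xi_{kl})/L$, and define $\alpha'_{kl}$ from $\eta$ in the same way. Set
$$N^2=\|g\|_{H^1}^2+\sum_k\|\xi_k'\|^2+\sum_l\|\eta_l'\|^2,\qquad B^2=\sum_{k,l}(\alpha_{kl}^2+\alpha_{kl}'^2).$$
Unmarked norms are $L^2$ or $\ell^2$ norms.

Split $M=M^o+M^d$ into its off-diagonal and diagonal parts. On a facet, $M_{12}$ is a convex combination of $\xi_k'(y)$ and $\xi_{k+1}'(y)$, while $M_{11}$ is supported in $S_1$. Let $M^s$ equal the matrix $\mathsf S$ built from $\alpha_{kl},\alpha'_{kl}$ on each facet. By Cauchy–Schwarz,
$$\sum_{k,l}\sup_{P_{kl}}|M^d-M^s|^2\le CN^2/L. \tag{10}$$

The edge positions will be fixed by the conditions
$$\int g_1\,\zeta(x-kL)\,dx=0,\qquad\int g_2\,\zeta(y-lL)\,dy=0, \tag{11}$$
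imposed for all $k,y$ and all $l,x$ respectively.

**Lemma 5.** For any $g$ and any edge displacement,
$$\|Z\|+\|H\|+\sum_i\|(m_i-m_i^*)\nabla U_i\|\le C(N+B),\qquad\int|T\det M|\le C(N+B)^2, \tag{12}$$
$$\mathcal Q(g,M)=\mathcal Q(g,M^o)+\int\big[-2g\cdot(\operatorname{adj}M^s)J+T\det M^s\big]+o(1)(N+B)^2. \tag{13}$$
If (11) holds and $b$ is small, then also
$$\mathcal Q(g,M^o)\ge cN^2,\qquad \mathcal Q(g,M^o)\ge\int_{d>\sqrt L}A^*g\cdot g-o(1)N^2. \tag{14}$$
In that case $\mathcal Q(g,M)\ge cN^2-CB^2$.

*Proof.* **Off-diagonal terms.** The columns of $Dm\,M^o$ are $M_{21}\partial_ym$ and $M_{12}\partial_xm$. The corresponding part of $H$ is
$$H^o=-(M_{12}J_2,\,M_{21}J_1)+(M_{12}+M_{21})\partial_x\partial_y\mu.$$
Proposition 3(b) gives
$$\|D\mu\,M^o\|+\|H^o\|\le C\varepsilon N,\qquad \|(m_1-m_1^*)M_{12}\|\le CN.$$
On $\{d\ge\sqrt L/2\}$, the norms of $Dm\,M^o$, $H^o$ and $(m_1-m_1^*)M_{12}$ are $o(1)N$. Since $M_{12}M_{21}$ is bounded by products $|\xi'(y)||\eta'(x)|$, Proposition 3(c) gives $\int|TM_{12}M_{21}|\le C\varepsilon N^2$.

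**Diagonal terms.** On $S_1$ we have $\partial_xm=\partial_x\mu$ and $m_1-m_1^*=\mu_1$. Hence $Dm\,M^d$ and $M^d_{ij}\partial_i\partial_jm$ have norms $O((N+B)/L)$. Moreover,
$$(\operatorname{adj}M^d)J=(M_{22}J_1,\,M_{11}J_2),$$
and $\det M^d$ is supported in $S_1\cap S_2$. On each facet, $\|J_2\|_{L^2(S_1)}$, $\|\mu_1\|_{L^2(S_1)}$ and $\|T\|_{L^1(S_1\cap S_2)}$ are bounded. Together with (10) and $\det M=\det M^o+\det M^d$, these facts prove (12) and (13).

**Coercivity.** Up to $O(\varepsilon)N^2$, the form $\mathcal Q(g,M^o)$ equals
$$\int(\partial_xg_1)^2+F''(u_L(x))g_1^2+\big(\partial_yg_1+u_L'(x)M_{12}\big)^2$$
plus its mirror image. By (3), the first two terms control $g_1$ and $\partial_xg_1$. Wherever $u_L'\ne0$ we have $M_{12}=\xi_k'$. By (11), integrating the last bracket against $\zeta(x-kL)$ gives a fixed nonzero multiple of $\xi_k'$. The last term therefore controls $\xi_k'$, and then $\partial_yg_1$. This proves the first bound in (14).

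**Localization.** Choose $\theta_1^2+\theta_2^2=1$, with $\theta_1=1$ for $d\le\sqrt L/2$, $\theta_1=0$ for $d\ge\sqrt L$, and gradients $O(L^{-1/2})$. The off-diagonal estimates give
$$\mathcal Q(g,M^o)=\mathcal Q(\theta_1g,M^o)+\int\big(|D(\theta_2g)|^2+\theta_2^2Ag\cdot g\big)+o(1)N^2.$$
The first term is nonnegative because $\theta_1g$ satisfies (11). By (5), $A\to A^*$ uniformly on the support of $\theta_2$. This proves the second bound in (14). ∎

## V. The instability spectrum

We now prove Theorem 1. Since $\Omega$ is continuous, we may assume that $\mathbf KL/\pi$ is rational. Put $\sigma_i=|\sin K_iL|$ and $\sigma^2=\sigma_1^2+\sigma_2^2$.

### A. Upper bound

Suppose $\Omega(\mathbf K)\ge0$. Let $\phi$ be a nonzero real or imaginary part of the leading Bloch mode. On a suitable torus, $Q(\phi)=-\Omega\|\phi\|^2$.

Choose $U$ so that (11) holds. The first condition reads
$$\xi_k(y)\int h_{xx}\,\zeta(x-kL)\,dx+\int U_2h_{xy}\,\zeta(x-kL)\,dx=\int\phi_x\,\zeta(x-kL)\,dx .$$
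The coefficient of $\xi_k$ is bounded away from zero, and $h_{xy}=O(\varepsilon)$. The two conditions therefore have a unique continuous solution, by contraction in the supremum norm. The equations show that it is smooth. It depends linearly on $\phi$ and commutes with period translations. Since $Q(\phi)\le0$, Lemma 5 gives $N\le CB$.

On each facet define $\psi=\phi-U\cdot(m-m^*)$, and let $z_{kl}$ be its mean. Then
$$\nabla\psi=g-M^T(m-m^*),\qquad\|\nabla\psi\|\le C(N+B). \tag{15}$$
Across the line $x=kL$, the function $\psi$ jumps by $2(-1)^k\xi_k(y)$. The trace inequality on a square gives
$$2(-1)^k\bar\xi_{kl}=z_{kl}-z_{k-1,l}+e_{kl},\qquad\|e\|\le C(N+B). \tag{16}$$

The Bloch condition implies that the sequence $z_{k+1,l}-z_{k-1,l}$ has norm $2\sigma_1\|z\|$. Hence
$$L\|\alpha\|\le\sigma_1\|z\|+CB,\qquad L\|\alpha'\|\le\sigma_2\|z\|+CB,\qquad LB\le(1+o(1))\sigma\|z\|. \tag{17}$$

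Next, write $\phi=\psi+U\cdot(m-m^*)$. We have $\|m-m^*\|_{L^2(P_{kl})}\le C\sqrt L$. Equation (16) and the bound on $\xi',\eta'$ give $\sum\sup_{P_{kl}}|U|^2\le C\|z\|^2$. With Poincaré's inequality for $\psi$, we obtain
$$\|\phi\|=(1+o(1))L\|z\|. \tag{18}$$
In particular $z\ne0$.

The sequence $\bar\xi_{k,l+1}-\bar\xi_{kl}$ has norm at most $C\sqrt LN$. By (16), the mixed differences of $z$ have norm at most $C\sqrt LB$. Its mixed differences of step two have norm exactly $4\sigma_1\sigma_2\|z\|$. Thus
$$\sigma_1\sigma_2\le C\sigma L^{-1/2}, \tag{19}$$
which proves part 3.

It remains to bound $Q$ from below. By Proposition 3(b), the norm of $(\operatorname{adj}M^s)J$ on $\{d\le\sqrt L\}$ is $o(1)B$. Equations (13) and (14) therefore give
$$Q(\phi)\ge\int_{d>\sqrt L}\big[A^*g\cdot g-2g\cdot(\operatorname{adj}M^s)J+T\det M^s\big]-o(1)B^2 .$$
On this region, $g=\nabla\psi+M^s\mu$ up to an $L^2$ error $o(1)B$. This follows from (10), (15) and the off-diagonal estimates.

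Reflect each facet onto $P_{00}$ and rescale it. By Proposition 3(d), its contribution becomes (6), with $\Psi$ the rescaled $\psi$, on a square that shrinks by $L^{-1/2}$ at each side. The errors sum to $o(1)B^2$. The minimum over the smaller square converges to (7), as one sees by dilating that square to $\square$. Hence
$$Q(\phi)\ge-(\Gamma+o(1))B^2-C\|\alpha\|\|\alpha'\|.$$
By (17) and (18),
$$\Omega(\mathbf K)\le L^{-4}\big[(\Gamma+o(1))\sigma^2+C\sigma_1\sigma_2\big]. \tag{20}$$
Together with (19), this proves the upper bounds in parts 1 and 2.

### B. Lower bound

Fix $\epsilon>0$ and choose $\Psi_*$ with $\mathcal I(\Psi_*;1,0)\le-\Gamma+\epsilon$. By density, we may take a cosine polynomial in $Y$ whose coefficients are smooth in $X$ and constant near $X=0,1$. Extend it by even reflection.

On the $k$th column of facets, set
$$z_k=\cos(kKL),\qquad a_k=(-1)^{k+1}\frac{z_{k+1}-z_{k-1}}{2L},\qquad\psi=z_k+a_k\Psi_*(\mathbf x/L).$$
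Take $U_2=0$, and let $2(-1)^k\xi_k(y)$ be the jump of $\psi$ across $x=kL$. Then $w=\psi-U_1m_1^*$ is smooth across the edges. The trial function $\phi=w+U_1m_1$ is a combination of Bloch functions with wave vectors $\pm(K,0)$.

Let $\hat a$ denote the sum of $|a_k|$ over a column and its two neighbours. In that column,
$$M_{11}=\omega\,(a_k+O(\hat a/L)),\quad M_{12}=O(\hat a/L),\quad\det M=0,\quad g=\nabla\psi+(m_1-m_1^*)\nabla U_1 .$$
Each further derivative of $\psi$ or $U_1$ gains a factor $1/L$. Proposition 3 shows that, on each facet, $Z$ and $H-(0,M_{11}J_2)$ have norms $O(\hat aL^{-1/2})$. It also shows that the rescaled field $Lg$ equals $a_k\gamma$ up to $o(1)\hat a$ in $L^2$, where $\gamma$ is built from $(\Psi_*;1,0)$. Finally, $A\to A^*$ boundedly and in measure on the rescaled facet.

Equation (9) now yields, with sums over all facets,
$$Q(\phi)=(\mathcal I(\Psi_*;1,0)+o(1))\sum a_k^2,\qquad\sum a_k^2=\frac{\sin^2KL}{L^2}\sum z_k^2 .$$
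Equation (18) also holds for this $\phi$. The variational principle gives
$$\Omega(K,0)\ge(\Gamma-\epsilon-o(1))L^{-4}\sin^2KL.$$
All relative errors are uniform in $K$. Letting $\epsilon\to0$ completes the proof of Theorem 1. ∎

## VI. The nonlinear time scale

We now prove Theorem 2. Here $g=(\nabla\tilde h)\circ\Phi-m$, and constants may depend on $b$ and $\nu$. Set
$$\varrho=\|M\|_{C^1}+\|g\|_{C^1}+\|U\|_\infty/L.$$
We argue by continuity, on a time interval within $[0,t_*]$ on which $\varrho$ is below a small constant $\varrho_0$.

**Coordinates.** On such an interval $\nabla\tilde h$ is bounded. Duhamel's formula on unit time intervals bounds it in $C^4$, uniformly in $L$ and $t$.

The derivative of (11) with respect to $(\xi,\eta)$ is a small perturbation of the linear system in Sec. V A. By the implicit function theorem, we can impose (11) at $t=0$ by changing $U$ by $O(\delta)$. We can then continue $U$ in time.

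Differentiating the first condition in $y$ gives
$$\xi_k'\int(\tilde h_{xx}\circ\Phi)\,\zeta(x-kL)\,dx=\int\big[(1-M_{22})\,\tilde h_{xy}\circ\Phi-\partial_ym_1\big]\zeta(x-kL)\,dx .$$
Further differentiation bounds $\xi'$ in $C^3$, and likewise $\eta'$. Thus $g$ is bounded in $C^4$. Interpolation shows that $\varrho$ is small at $t=0$, and that for some $\theta\in(0,1)$,
$$\varrho\le C(N^\theta+\|U\|_\infty/L). \tag{21}$$

**Energy.** We have $|V'(m)|\le C|m-m^*|$ and $|\det M|\le|\nabla U_1||\nabla U_2|$. By (12), $\|V'(m)\det M\|\le C\varrho(N+B)$. Comparing (8) with (9) gives
$$2[E(\tilde h)-E(h)]=\mathcal Q(g,M)+O(\varrho)(N+B)^2\ge cN^2-CB^2. \tag{22}$$
Since the energy decreases, $N\le C(\delta+B)$.

**Displacements.** Put $w=\tilde h\circ\Phi-h$, and $\psi=w+U\cdot m^*$ on each facet. Then
$$\nabla\psi=\Lambda^Tg-M^T(m-m^*),$$
and $\psi$ has the same jumps as before. Hence (16) holds again.

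On $\{d\ge L/3\}$, Eq. (5) gives $(\tilde h-h)\circ\Phi=\psi+o(1)|U|$. For $t\le t_*$ it follows that
$$\max|z|\le C\delta L+C(N+B)+o(1)\|U\|_\infty.$$
Equation (16) and the definition of $B$ give
$$\|U\|_\infty\le C\max|z|+C\sqrt L(N+B),\qquad B\le C\|U\|_\infty/L.$$
Combining these inequalities,
$$N+B+(\|U\|_\infty+\max|z|)/L\le C\delta. \tag{23}$$
By (21), $\varrho\le C\delta^\theta<\varrho_0$. The description by $U$ and $g$ therefore persists until $t_*$.

**Lower bound on $t_*$.** By (22) and (23), the energy dissipated before $t_*$ is at most $C\delta^2$. Thus
$$\delta^2L^4\le\|\tilde h(t_*)-\tilde h_0\|^2\le t_*\int_0^{t_*}\|\partial_t\tilde h\|^2dt\le C\delta^2t_* .$$
This proves part 1.

**Upper bound on $t_*$.** At a fixed time $t<t_*$, define $h_s(\mathbf x-sU)=h+sw$ and $f(s)=E(h_s)-E(h)$. The slope error of $h_s$ is $s\hat g_s$, where
$$\hat g_s=(I-sM)^{-T}\Lambda^Tg,\qquad\|\partial_s\hat g_s\|_{H^1}\le C\varrho N.$$
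Insert $s\hat g_s$ and $sM$ into (8), divide by $s^2$, and differentiate at $s=1$. By (12), every term is $O(\varrho)(N+B)^2$. Under the hypothesis of part 2,
$$f'(1)=2f(1)+O(\delta^{2+\theta})\le-\lambda\delta^2 .$$

On the other hand, $f'(1)=-\int\partial_t\tilde h\,\partial_sh_s|_{s=1}$. At $s=1$,
$$(\partial_sh_s)\circ\Phi=w+U\cdot(m+g),$$
which has norm at most $C\delta L^2$ by (23). Hence $\|\partial_t\tilde h\|\ge c\lambda\delta L^{-2}$ for all $t<t_*$. Only $C\delta^2$ can be dissipated, so $t_*\le C\lambda^{-2}L^4$.

**Existence of such data.** Take $U$ and $w$ from Sec. V B, with $K=\pi/2L$ and $\epsilon<\Gamma/2$, and multiply both by $\delta'L$. Define $\tilde h_0\circ\Phi=h+w$. Its slope error is $\Lambda^{-T}$ times the linear one, so the equality in (22) gives
$$E(\tilde h_0)-E(h)\le-c\delta'^2+O(\delta'^3).$$
The other hypotheses hold with $\delta=C\delta'$. ∎

## VII. Discussion

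### A. The context

The table compares the time scales. The exponent $n$ is the one assigned by the criterion of Ref. [1].

| Faceted square lattice | Instability time | $n$ | $\beta$ |
|---|---|---|---|
| Prediction of Ref. [1] | of order $L^3$ | $1/3$ | $0$ |
| Small $b$, $\tau\ne0$ | $(1+o(1))L^4/\Gamma$ | $1/4$ | $0$ |
| Small $b$, $\tau=0$ | much larger than $L^4$ | at most $1/4$ | $0$ |

Two steps of Ref. [1] fail for this lattice. First, the total steady current is set to zero there, whereas Proposition 3(d) shows that it is nonzero when $\tau\neq0$. Second, the value $D\sim-1/L$ uses $\int h_{xy}^2\sim L$ per facet. With edges along the axes this integral is bounded, by Eq. (A2). Part 2 of Theorem 1 excludes $D\sim-1/L$ in every direction, so rotating the axes does not restore the prediction.

For small $b\ne0$, Siegert's lattice is also not metastable. Its unstable modes are slow and occupy a fraction $O(L^{-1/2})$ of the Brillouin zone, which may explain why they were not seen. The coefficient $\Gamma$ vanishes at $b=0$, the case mainly simulated in Ref. [4]. That paper already associated $b$ with edge diffusion.

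The closest rigorous result we know is the time-averaged bound $n\le1/3$ of Kohn and Yan [6], for the isotropic current. It is one-sided and does not address the stability of patterns.

Several of our tools are classical. The $L^p$ argument in Appendix A follows Meyers [7]. Fixing edge positions by orthogonality follows Carr and Pego [8], and the lower bound on $t_*$ uses the energy method of Bronsard and Kohn [9]. The facet problem is analogous to the renormalized energy of vortices [10].

### B. Scope of the results

The threshold $b_0$ is independent of $L$, but we have not computed it. The theorems concern the defect-free lattice and its finite distortions. They do not establish a coarsening law for random initial data, where the defects of Refs. [4,5] are present. They also leave open other lattice symmetries and currents without slope selection.

## Appendix A: Proof of Proposition 3

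**Linear theory.** Work on the torus of side $2L$. Let $\Pi$ be the orthogonal projection onto gradients of functions even in $x$ and $y$. By scaling, it is bounded on $L^s$ uniformly in $L$, for $1<s<\infty$. Put
$$A_0=\operatorname{diag}(F''(u_L(x)),F''(u_L(y))),\qquad\mathcal K=(1-\Delta)^{-1/2},\qquad\mathcal T=\Pi\mathcal K(-\Delta+A_0)\mathcal K\Pi.$$
In the range of $\Pi$, the first component is odd about vertical edges and the second about horizontal edges. Thus (3) gives $c\Pi\le\mathcal T\le C_1\Pi$.

The operator $\Pi-\mathcal T/C_1$ has norm at most $1-c/C_1$ on $L^2$. It is uniformly bounded on $L^4$ and $L^{4/3}$. By Riesz–Thorin, its norm is uniformly less than one on $L^q$ and $L^p$, for some $4/3<q<2<p\le8/3$. A Neumann series then solves $\Pi(-\Delta+A_0)\mu=\Pi f$, $\mu=\Pi\mu$, with
$$\|\mu\|_{W^{1,s}}\le C\|\Pi f\|_{L^s},\qquad s=p,q.$$

**Existence.** Let $J^0=V'(m^0)-\Delta m^0$ and $\rho=\nabla\cdot J^0$. Because $W$ vanishes on $m_i=\pm1$,
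$$|J_2^0|\le C\varepsilon e^{-cd_1},\qquad|\rho|\le C\varepsilon e^{-cr},$$
with the same bounds on derivatives. Thus $\Pi J^0=\nabla\Delta^{-1}\rho$ is bounded by $C\varepsilon/(1+r)$.

Put
$$\bar A=\int_0^1V''(m^0+s\mu)\,ds,\qquad\tilde J=J-J^0=\bar A\mu-\Delta\mu.$$
The steady equation is
$$\Pi(-\Delta+A_0)\mu=-\Pi J^0-\Pi(\bar A-A_0)\mu,$$
where $|\bar A-A_0|\le C(\varepsilon+|\mu|)$. Contraction in $W^{1,p}\subset L^\infty$ gives a unique small solution. Absorbing the last term in $L^q$ as well, we obtain
$$\|\mu\|_{W^{1,p}}\le C\varepsilon,\qquad\|\mu\|_{L^q}\le C\varepsilon L^{2/q-1}. \tag{A1}$$
Uniqueness gives the diagonal symmetry. Writing $\mu=\nabla v$, we have $\Delta^2v-\nabla\cdot(\bar A\nabla v)=\rho$. Local elliptic regularity gives (a).

**Decay.** For dyadic $R$ with $1\le R\le L/4$, starting from $R=L/4$, let
$$\Sigma_R=\{R\le d_2\le2R,\ d_1\le2R\},$$
and let $\Sigma_R'$ be its mirror image. These rectangles cover the facet except for bounded neighbourhoods of its corners. Put $\Theta_{L/4}=\varepsilon$, and $\Theta_R=\varepsilon R^{1/4}$ otherwise. We claim
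$$\|\mu\|_{H^s(\Sigma_R)}+R\|\partial_y\mu\|_{H^s(\Sigma_R)}\le C_s\Theta_R. \tag{A2}$$

Suppose that $f$ is even about the vertical edges and solves $\Delta^2f-\nabla\cdot(\hat A\nabla f)=f_0$, with $\hat A=A$ or $\bar A$. After multiplication by a cutoff that avoids the horizontal edges, it can be reflected evenly in $y$. The coercivity above then applies. Testing with $f$ times the squared cutoff gives the Caccioppoli inequality
$$\|\nabla f\|_{H^1(\text{inner})}\le CR^{-1}\|f\|_{L^2(\text{outer})}+CR\|f_0\|_{L^2(\text{outer})}$$
for nested rectangles with margins of order $R$. Local regularity controls the derivatives of $f$ in the commutator, and upgrades the estimate to higher derivatives.

For $R<L/4$, the $L^2$ bound on $\mu$ follows from (A1) and Hölder's inequality. For $R=L/4$, apply Caccioppoli's inequality to $v-\bar v$, where $\bar v$ is the mean. Sobolev–Poincaré and (A1) give
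$$L^{-1}\|v-\bar v\|\le CL^{1-2/q}\|\mu\|_{L^q}\le C\varepsilon.$$
Both bounds hold on enlarged rectangles.

Differentiating in $y$ shows that $f=\mu_2$ solves the equation with $\hat A=A$ and $f_0=O(\varepsilon e^{-cR})$. Since $\nabla\mu_2=\partial_y\mu$, Caccioppoli's inequality proves (A2). It follows also that
$$\|\tilde J\|_{L^2(\Sigma_R)}+R\|\partial_y\tilde J\|_{L^2(\Sigma_R)}\le C\Theta_R.$$

**Line bounds.** Each of $f=\mu_1,\ \tilde J_2,\ \partial_x\mu,\ \partial_x\partial_y\mu$ satisfies $\|f\|+R\|\partial_yf\|\le C\Theta_R$ on both $\Sigma_R$ and $\Sigma_R'$. On $\Sigma_R'$, this uses the mirror image of (A2) and the identities
$$\partial_y\mu_1=\partial_x\mu_2,\qquad\partial_y\tilde J_2=-\partial_x\tilde J_1-\rho .$$
The trace inequality bounds each horizontal integral of $|f|^2$ in these rectangles by $C\Theta_R^2/R$. Summing over $R$ and adding $J_2^0$ proves (b). The first bound in (c) is (A2) on $S_1=\Sigma'_{L/4}$.

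**The bound on $T$.** Since $u'^2=2F(u)$,
$$|T|\le C\big[\varepsilon e^{-cr}+e^{-cd}(|\mu|+|D\mu|)+|\mu|^2+|D\mu|^2\big].$$
The quadratic terms are $O(\varepsilon^2)$ in $L^2$, by (a) and (A1).

For the linear terms, by symmetry it suffices to use the weight $\vartheta=e^{-cd_2}$, with $c$ small. Part (b) controls $\vartheta\mu_1$, $\vartheta\partial_x\mu$ and $\vartheta\partial_y\mu_1$. For the remaining terms, test
$$-\Delta\mu_2+\bar A_{22}\mu_2=\tilde J_2-\bar A_{21}\mu_1$$
with $\vartheta^2\mu_2$. The function $\vartheta\mu_2$ is odd about horizontal edges. Equation (3) and the line bounds give $\|\vartheta\mu_2\|_{H^1}\le C\varepsilon$, which completes (c).

**The limit.** By (A1), the functions $v(L\,\cdot)$, normalized to mean zero, are bounded in $W^{1,q}(\square)$. Also $\bar A(L\,\cdot)\to A^*$ boundedly and in measure.

By the divergence theorem, the integral of $\rho$ over a quarter of $P_{00}$ tends to $-\tau$ at the corner $(0,0)$, to $\tau$ at $(L,L)$, and to zero at the other two. Testing $\nabla\cdot\tilde J=-\rho$ with rescaled cosine polynomials shows that every weak limit solves (4).

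After even reflection, (4) prescribes $\Pi(A^*\nabla G)$ in $L^q$. Since $A^*=\kappa I+O(b)$, its solution is unique up to a constant, and
$$\nabla G=\frac\tau\kappa\,(\nabla G^0+O(b)) \tag{A3}$$
in $L^q$. Here $G^0$ solves (4) with $A^*=I$ and $\tau=1$. Boundary regularity gives (A3) in $L^2$ away from the corners.

On $S_1$, both $\nabla\mu_1=\partial_x\mu$ and $\nabla J_2=(\partial_xJ_2,-\partial_xJ_1)$ have norm $O(1/L)$. The rescaled functions $L\mu_1$ and $LJ_2$ are thus bounded in $H^1$, and converge strongly to their weak limits. On $S_1\cap S_2$,
$$T=A^*\mu\cdot\mu+O(|\mu|^3+|D\mu|^2).$$
With (5), this proves (d). ∎

## Appendix B: The constant $\Gamma$

By (A3) and the continuous dependence of the minimum (7) on its data,
$$\Gamma=\tau^2\kappa^{-1}(\gamma_0+O(b)),\qquad -\gamma_0=\min_\Psi\int_\square(\Psi_X+\omega G_X^0)^2+\Psi_Y^2-2\omega\Psi_YG_Y^0 .$$

Expand $\Psi$ and $G^0$ in the functions $\cos kY$, with $k=p\pi$. The mode $p=0$ has minimum zero. For $p\ge1$, Eq. (4) gives
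$$G_p''=k^2G_p,\qquad G_p'(0)=2,\qquad G_p'(1)=2(-1)^p.$$

Let $\chi(X)=\int_0^X\omega$, and substitute $\Psi_p=f-\chi G_p'$. The contribution of mode $p$ becomes
$$\frac12\Big[\int_0^1(f'^2+k^2f^2)\,dX-2k^2G_p(1)f(1)+k^2G_p(1)G_p'(1)\Big].$$
For given $f(1)$, the minimum of the integral is $k\tanh k\,f(1)^2$. Minimizing also over $f(1)$ gives
$$\tfrac12\big[k^2G_p(1)G_p'(1)-k^3G_p(1)^2\coth k\big].$$

Put $s=\tanh(k/2)$.

- For odd $p$, $G_p(1)=-2/(ks)$, and the minimum is $-k(1-s^2)/s^3$.
- For even $p$, $G_p(1)=2s/k$, and the minimum is $ks(1-s^2)$.

Summing gives Eq. (2). Finally, $(1-s^2)/s^3\ge4e^{-k}\ge s(1-s^2)$, so
$$\gamma_0\ge4\pi\Big(e^{-\pi}-\sum_{p\ \rm even}pe^{-p\pi}\Big)>0 .$$
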